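\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\rank}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Quadratic twists of rank at least three]
{Quadratic twists of elliptic curves with rank at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study quadratic twists of a fixed elliptic curve $E$ over a number
field $k$. By constructing double covers of curves of genus $0$ and $1$
with three independent maps to $E$, we prove unconditionally that
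infinitely many twists have Mordell--Weil rank at least $3$ in two
cases: when $k=\Q$ and $E$ is any curve whose $2$-torsion points are all
rational, and when $-1$ is a sum of two squares in $k$ and $E$ is any
curve with $j(E)\ne 0,1728$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E:y^2=f(x)$ be an elliptic curve over a number field $k$, where $f$
is a monic cubic polynomial. Its quadratic twist by $d\in k^\times$ is
the curve
$$E_d:\ dy^2=f(x),$$
which depends only on the class of $d$ modulo squares. When $d$ is not a
square, the rank of $E_d(k)$ is the amount by which the rank of $E$ grows
in the extension $k(\sqrt d)/k$. It is a long-standing problem to find
the integers $r$ for which infinitely many twists of a given curve have
rank at least $r$.

For $j(E)\ne 0,1728$, Mestre \cite{M} showed that $r=2$ is always
possible, and Stewart and Top \cite{ST} made this result quantitative
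over $\Q$. Larger values of $r$ have been reached for special curves.
Rubin and Silverberg obtained $r=3$ in \cite{RS1} for several
one-parameter families, such as $y^2=x(x-1)(x+2c^2)$ with $c\in\Q^\times$,
and $r=4$ in \cite{RS2} for some families of the same kind. Kuwata
\cite{K} gave an example with $r=3$ over $\Q(\sqrt{-3})$. We refer to
\cite{N} for a recent account of the problem.

The purpose of this paper is to obtain $r=3$ for two classes of curves
which are not subject to such special conditions on their parameters.
The first class consists of all curves
$$y^2=x^3+ax+b,\qquad ab\ne0,$$
over a field $k$ in which $-1$ is a sum of two squares. Mestre's two
points have as $x$-coordinates two of the three solutions of an equation
$f(x)=\lambda x^3$. We observe that the third solution gives a point on
the same twist over the function field of the conic
$$\Gamma:\ s_1^2+s_2^2+s_3^2=0.$$
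Thus a double cover of $\Gamma$ of genus $11$ has three maps to $E$, and
they are separated by the sign changes of $s_1,s_2,s_3$.
Theorem \ref{th:level} states the consequence when $\Gamma$ has a
$k$-rational point. It applies, for instance, to every elliptic curve
with $j\ne0,1728$ over $\Q(\sqrt{-1})$, $\Q(\sqrt{-2})$ or
$\Q(\sqrt{-3})$.

The second class consists of all curves
$$y^2=(x-e_1)(x-e_2)(x-e_3),\qquad e_1,e_2,e_3\in\Q .$$
Here we follow the strategy of \cite{RS1}, which is to combine identities
of the form $f(\xi(x))=f(x)q(x)h(x)^2$, and that of \cite{RS2}, which is
to let the parameter run over an elliptic curve of positive rank. In
Section \ref{sec:conics} we attach such an identity to a point of order
$2$, with $q$ a \emph{monic} quadratic polynomial. Two of the conics
$z^2=q(x)$ therefore have a fibre product $B$ with rational points over
$x=\infty$. If $e_1+e_2+e_3=0$, then $B$ is in general isogenous to
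$$V^2=(U+9e_1^2e_2^2)\big(U+4(e_1^2+e_2^2)^2\big)
\big(U+4(e_1^2-e_2^2)^2\big).$$
We show in Proposition \ref{prop:nontorsion} that a point with $U=0$ has
infinite order, after a suitable numbering of the roots, whenever
$j(E)\ne1728$. The one remaining case is contained in \cite{RS1}. This
gives Theorem \ref{th:Q}, which has no exceptional curves. Over an
arbitrary number field the same conclusion holds outside a finite set of
$j$-invariants, see Theorem \ref{th:k}.

We do not settle the case $r=3$ for an arbitrary elliptic curve over
$\Q$. Remark \ref{rem:limits} explains where each construction stops.
No conjecture, in particular no parity conjecture, is used in this paper.

\section{Quadratic twists over function fields}
\label{sec:twists}

In this section we collect the known results which we need. Throughout
the paper, $k$ is a number field and $E:y^2=f(x)$ is an elliptic curve
over $k$. A curve given by affine equations is identified with its smooth
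projective model.

\begin{definition}
We say that $E$ \emph{has infinitely many twists of rank at least $r$}
if $\rank E_d(k)\ge r$ for infinitely many classes
$d\in k^\times/k^{\times2}$.
\end{definition}

\begin{remark}
\label{rem:invariance}
This property is unchanged when $E$ is replaced by a quadratic twist or
by a $k$-isogenous curve. In particular, we may translate the roots of
$f$ by an element of $k$, and multiply them by an element of $k^\times$.
\end{remark}

\begin{fact}[{Silverman, \cite[Theorem III.11.4]{S}}]
\label{fact:silverman}
Let $B$ be a geometrically irreducible curve over $k$, and let
$\mathcal E$ be an elliptic curve over $k(B)$ which is not isomorphic
over $\bar k(B)$ to a curve defined over $\bar k$. Then the
specialization homomorphism $\mathcal E(k(B))\to\mathcal E_\tau(k)$ is
defined and injective for all but finitely many $\tau\in B(k)$.
\end{fact}

\begin{fact}[Faltings, \cite{F}]
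\label{fact:faltings}
A curve of genus at least $2$ over $k$ has finitely many $k$-rational
points.
\end{fact}

\begin{fact}[{Nagell--Lutz, \cite[Chapter II]{SiT}}]
\label{fact:NL}
Let $g\in\Z[U]$ be a monic cubic polynomial with distinct roots. Every
affine rational point of finite order on $V^2=g(U)$ has integer
coordinates.
\end{fact}

The following criterion is standard; compare \cite{ST}, \cite{RS1} and
\cite{RS2}. We include its proof in the form in which we use it.

\begin{proposition}
\label{prop:criterion}
Let $B$ be a geometrically irreducible curve over $k$, and let
$D\in k(B)^\times$ have odd order at some point of $B(\bar k)$. Let
$P_i=(x_i,y_i)$ $(i=1,2,3)$ be points of $E_D(k(B))$ with $y_i\ne0$, such
that the forms $dx_i/y_i$ are linearly independent over $k$. Then
$P_1,P_2,P_3$ are linearly independent over $\Z$. If moreover $B(k)$ is
infinite, then $E$ has infinitely many twists of rank at least $3$.
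\end{proposition}

\begin{proof}
The double cover $X:w^2=D$ of $B$ is geometrically irreducible. A point
$P=(x,y)$ of $E_D(k(B))$ gives a morphism $\varphi_P=(x,wy):X\to E$.
Since the form $dx/y$ on $E$ is translation invariant, the map
$$E_D(k(B))\ni P\mapsto \varphi_P^*\Big(\frac{dx}{y}\Big)
\in H^0(X,\Omega^1)$$
is a homomorphism. It sends $P_i$ to $dx_i/(wy_i)$. Hence the three
points are independent, and the genus of $X$ is at least $3$.

The discriminant of the Weierstrass model of $E_D$ is a constant multiple
of $D^6$. At a point where $D$ has odd order, its order is congruent to
$6$ modulo $12$, so that $E_D$ has bad reduction. Thus
Fact \ref{fact:silverman} applies, and $\rank E_{D(\tau)}(k)\ge3$ for all
but finitely many $\tau\in B(k)$.

Fix $d\in k^\times$. Every $\tau\in B(k)$ with
$D(\tau)\in d\,k^{\times2}$ lifts to a rational point of the curve
$dw^2=D$, which is isomorphic to $X$ over $\bar k$. By
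Fact \ref{fact:faltings} there are only finitely many such $\tau$.
Therefore the values $D(\tau)$ lie in infinitely many classes modulo
squares when $B(k)$ is infinite.
\end{proof}

\begin{fact}[Rubin--Silverberg, \cite{RS1}]
\label{fact:1728}
The curve $y^2=x^3-x$ has infinitely many twists of rank at least $3$.
Indeed, its twist by
$$D=6(t^4+1)(t^4-6t^2+1)(t^4+6t^2+1)$$
has the points
\begin{gather*}
\Big(\frac{t^4+1}{6t^2},\ \frac1{36t^3}\Big),\qquad
\Big(-\frac{t^4-6t^2+1}{3(t^2+1)^2},\ \frac{2}{9(t^2+1)^3}\Big),\\
\Big(-\frac{t^4+6t^2+1}{3(t^2-1)^2},\ \frac{2}{9(t^2-1)^3}\Big).
\end{gather*}
Their forms $dx/y$ are $12(t^4-1)dt$, $24t(1-t^2)dt$ and $24t(1+t^2)dt$,
so that Proposition \ref{prop:criterion} applies with $B=\P^1$ over any
number field.
\end{fact}

\section{Curves $X_{a,b}$ of genus $11$}
\label{sec:genus11}

In this section and the next, we suppose that $j(E)\ne0,1728$, and write
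$$f(x)=x^3+ax+b,\qquad ab(4a^3+27b^2)\ne0 .$$
On the conic
$$\Gamma=\{(s_1:s_2:s_3)\in\P^2\mid s_1^2+s_2^2+s_3^2=0\}$$
we put
$$u_i=s_i^2,\qquad \sigma_2=u_1u_2+u_2u_3+u_3u_1,\qquad
\sigma_3=u_1u_2u_3 .$$
Since $u_1+u_2+u_3=0$, we have
\begin{equation}
\label{eq:cubic}
u_i^3+\sigma_2u_i-\sigma_3=0\qquad(i=1,2,3).
\end{equation}
We define a form $\Phi$ of degree $12$ in $s_1,s_2,s_3$ and a rational
function $D$ on $\Gamma$ by
\begin{equation}
\label{eq:D}
\Phi=a^3\sigma_3^2-b^2\sigma_2^3,\qquad D=\frac{ab\,\Phi}{s_3^{12}},
\end{equation}
and we denote by $X_{a,b}$ the double cover $w^2=D$ of $\Gamma$.

\begin{lemma}
\label{lem:zeros}
The form $\Phi$ has $24$ simple zeros on $\Gamma$, none of which lies on
$s_1s_2s_3=0$. In particular, $X_{a,b}$ is of genus $11$.
\end{lemma}

\begin{proof}
Regard $\Phi$ as a form of degree $6$ on the projective line
$\ell:u_1+u_2+u_3=0$. By \eqref{eq:cubic}, $\sigma_2$ and $\sigma_3$ have
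no common zero on $\ell$. Hence neither vanishes at a zero $u$ of $\Phi$.
The discriminant of the cubic \eqref{eq:cubic} at $u$ is
$$-4\sigma_2^3-27\sigma_3^2=-\frac{4a^3+27b^2}{b^2}\,\sigma_3^2\ne0 .$$
A point of $\ell$ fixed by a transposition of coordinates has two equal
coordinates or satisfies $\sigma_3=0$, and a point fixed by a $3$-cycle
satisfies $\sigma_2=0$. Thus the orbit of $u$ under the symmetric group
$S_3$ consists of six distinct zeros of $\Phi$, and they are all simple.
The projection $\Gamma\to\ell$ has degree $4$ and is unramified where
$\sigma_3\ne0$. This proves the first assertion. Since the poles of $D$
have even order, the second follows from Hurwitz's formula.
\end{proof}

For $\{i,j,l\}=\{1,2,3\}$, we define rational functions on $\Gamma$ by
\begin{equation}
\label{eq:points}
x_i=-\frac{b\,\sigma_2u_i}{a\,\sigma_3}
=-\frac{b\,\sigma_2}{a\,u_ju_l},\qquad
y_i=\frac{s_3^6}{a^2(s_js_l)^3}.
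\end{equation}

\begin{proposition}
\label{prop:three}
The points $(x_i,y_i)$ $(i=1,2,3)$ belong to $E_D(k(\Gamma))$, and the
forms $dx_i/y_i$ are linearly independent over $k$.
\end{proposition}

\begin{proof}
By \eqref{eq:cubic}, we have
$$ax_i+b=\frac{b(\sigma_3-\sigma_2u_i)}{\sigma_3}
=\frac{b\,u_i^3}{\sigma_3}.$$
Hence
$$f(x_i)=u_i^3\Big(\frac b{\sigma_3}
-\frac{b^3\sigma_2^3}{a^3\sigma_3^3}\Big)
=\frac{b\,\Phi}{a^3(u_ju_l)^3}=Dy_i^2 .$$
The function $x_i$ has a pole at $s_j=0$, so that $dx_i/y_i\ne0$. Let
$\varepsilon_i$ be the involution of $\Gamma$ which changes the sign of
$s_i$. It fixes $x_1,x_2,x_3$ and $y_i$, and it changes the signs of
$y_j$ and $y_l$. Thus the operator $1+\varepsilon_i^*$ multiplies
$dx_i/y_i$ by $2$ and annihilates the other two forms. This shows their
independence.
\end{proof}

\begin{remark}
\label{rem:mestre}
The functions $D,x_1,x_2$ are invariant under $\varepsilon_3$. In terms
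of the coordinate $v=s_2/s_1$ on $\Gamma/\langle\varepsilon_3\rangle$,
we have
$$x_1=-\frac ba\cdot\frac{v^4+v^2+1}{v^2(v^2+1)},\qquad x_2=v^2x_1 .$$
These are the two points of \cite{M}. The corresponding rational curve on
a Kummer surface also appears in \cite{KW}, and is studied in \cite{G}.
What we add is the third point, which requires the cover $\Gamma$ of the
$v$-line.
\end{remark}

\section{Twists over fields in which $-1$ is a sum of two squares}
\label{sec:level}

The conic $\Gamma$ has a $k$-rational point if and only if $-1$ is a sum
of two squares in $k$, that is, if and only if $k$ splits the quaternion
algebra $(-1,-1)$. This algebra is ramified over $\Q$ exactly at $2$ and
$\infty$. Thus the condition means that $k$ is totally imaginary and that
all its places over $2$ have even local degree.

\begin{theorem}
\label{th:level}
Let $k$ be a number field in which $-1$ is a sum of two squares, and let
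$E$ be any elliptic curve over $k$ with $j(E)\ne0,1728$. Then $E$ has a
non-constant quadratic twist of rank at least $3$ over $k(t)$, and it has
infinitely many twists of rank at least $3$ over $k$.
\end{theorem}

\begin{proof}
Under our assumption, $\Gamma$ is isomorphic to $\P^1$ over $k$. By
Lemma \ref{lem:zeros} and Proposition \ref{prop:three}, we can apply
Proposition \ref{prop:criterion} to $B=\Gamma$, the function $D$ in
\eqref{eq:D} and the points \eqref{eq:points}.
\end{proof}

\begin{cor}
Let $k$ be a number field containing $\sqrt{-N}$ for a squarefree
positive integer $N\not\equiv7\bmod 8$. For every elliptic curve $E$ over
$k$ with $j(E)\ne0,1728$, there are infinitely many quadratic extensions
$L/k$ such that
$$\rank E(L)\ge\rank E(k)+3 .$$
\end{cor}

\begin{proof}
The prime $2$ does not split in $\Q(\sqrt{-N})$, so that
Theorem \ref{th:level} applies. For a non-square $d$, we have
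$\rank E(k(\sqrt d))=\rank E(k)+\rank E_d(k)$.
\end{proof}

\begin{remark}
If $\sqrt{-1}\in k$, we can take
$(s_1:s_2:s_3)=(t^2-1:2t:\sqrt{-1}\,(t^2+1))$. Put $H=t^8+14t^4+1$. Then
$\sigma_2=-H$ and $\sigma_3=-4t^2(t^4-1)^2$, and the twist in
Theorem \ref{th:level} becomes
$$ab\big(b^2H^3+16a^3t^4(t^4-1)^4\big)\,y^2=x^3+ax+b .$$
The three independent points have $x$-coordinates
$$-\frac{bH}{4at^2(t^2+1)^2},\qquad -\frac{bH}{a(t^4-1)^2},\qquad
\frac{bH}{4at^2(t^2-1)^2}.$$
\end{remark}

\section{Conics attached to points of order $2$}
\label{sec:conics}

From now on, $k$ is any number field and all points of order $2$ of $E$
are $k$-rational. By Remark \ref{rem:invariance}, we may write
\begin{equation}
\label{eq:roots}
f(x)=(x-e_1)(x-e_2)(x-e_3),\qquad e_i\in k,\qquad e_1+e_2+e_3=0 .
\end{equation}
Then $j(E)=1728$ if and only if $e_1e_2e_3=0$, and in that case $E$ is a
quadratic twist of $y^2=x^3-x$. In this section and the next, we suppose
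that $e_1e_2e_3\ne0$.

For $\{i,j,l\}=\{1,2,3\}$ with $j<l$, we put
$$v=x-e_i,\qquad \alpha=e_j-e_i,\qquad \beta=e_l-e_i,\qquad
s=\alpha+\beta=-3e_i,$$
and define elements of $k(x)$ by
\begin{gather*}
\xi_i=e_i+\frac{(sv-2\alpha\beta)^2}{(\alpha-\beta)^2v},\qquad
h_i=\frac{s^2(sv-2\alpha\beta)}{(\alpha-\beta)^3v^2},\\
q_i=\Big(v-\frac{4\alpha\beta^2}{s^2}\Big)
\Big(v-\frac{4\alpha^2\beta}{s^2}\Big).
\end{gather*}

\begin{proposition}
\label{prop:identity}
We have $f(\xi_i(x))=f(x)\,q_i(x)\,h_i(x)^2$.
\end{proposition}

\begin{proof}
Since $4\beta s+(\alpha-\beta)^2=s^2+4\beta^2$, we have
$$(sv-2\alpha\beta)^2-\alpha(\alpha-\beta)^2v
=(v-\alpha)(s^2v-4\alpha\beta^2).$$
This equality and the one with $\alpha$ and $\beta$ exchanged give
$$\xi_i-e_j=\frac{(v-\alpha)(s^2v-4\alpha\beta^2)}{(\alpha-\beta)^2v},
\qquad
\xi_i-e_l=\frac{(v-\beta)(s^2v-4\alpha^2\beta)}{(\alpha-\beta)^2v}.$$
Multiply their product by $\xi_i-e_i$, and use
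$f(x)=v(v-\alpha)(v-\beta)$.
\end{proof}

\begin{remark}
This identity is an instance of the classical reduction, due to Legendre
and Jacobi, of a curve of genus $2$ with an extra involution. The branch
points of $y^2=f(x)q_i(x)$ are permuted by
$v\mapsto(2\alpha\beta/s)^2/v$, and the constant $2\alpha\beta/s$ is
chosen so that one of the two elliptic quotients is $E$ itself.
\end{remark}

The polynomials $q_1$ and $q_2$ take a simple form in a common coordinate.
We set
$$\delta=(e_1-e_2)(e_1-e_3)(e_2-e_3),\qquad
\gamma=\frac{\delta}{18e_1^2e_2^2}\in k^\times .$$

\begin{lemma}
\label{lem:normal}
There exists $x_0\in k$ such that, under the substitution
$x=x_0+\gamma T$,
$$q_1=\gamma^2\big((T+3e_1e_2)^2-16e_2^4\big),\qquad
q_2=\gamma^2\big((T-3e_1e_2)^2-16e_1^4\big).$$
\end{lemma}

\begin{proof}
As a polynomial in $x$, $q_i$ is monic, and its roots are
$$\mu_i\pm\frac{2\delta}{9e_i^2},\qquad\text{where}\quad
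\mu_i=e_i+\frac{2\alpha\beta}{s}=e_i-\frac{2f'(e_i)}{3e_i}.$$
Note that $2\delta/(9e_1^2)=4\gamma e_2^2$ and
$2\delta/(9e_2^2)=4\gamma e_1^2$. By $e_1-e_3=2e_1+e_2$ and
$e_2-e_3=e_1+2e_2$, we have
\begin{align*}
\mu_1-\mu_2&=(e_1-e_2)\Big(1-\frac{2(2e_1+e_2)}{3e_1}
-\frac{2(e_1+2e_2)}{3e_2}\Big)\\
&=-\frac{(e_1-e_2)(2e_1+e_2)(e_1+2e_2)}{3e_1e_2}
=-\frac{\delta}{3e_1e_2}=-6\gamma e_1e_2 .
\end{align*}
Thus we can take $x_0=(\mu_1+\mu_2)/2$.
\end{proof}

\section{The curve $B$ of genus $1$}
\label{sec:B}

We define $B$ by
\begin{equation}
\label{eq:B}
z_1^2=(T+3e_1e_2)^2-16e_2^4,\qquad z_2^2=(T-3e_1e_2)^2-16e_1^4,
\end{equation}
and put
$$c_1=3e_1e_2,\qquad c_2=2(e_1^2+e_2^2),\qquad c_3=2(e_1^2-e_2^2).$$
The roots of the right hand sides of \eqref{eq:B} are
\begin{equation}
\label{eq:branch}
-c_1\pm(c_2-c_3),\qquad c_1\pm(c_2+c_3).
\end{equation}
They are distinct if and only if
\begin{equation}
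\label{eq:smooth}
c_1^2,\ c_2^2,\ c_3^2\quad\text{are distinct}.
\end{equation}
Under this condition, we have an elliptic curve with a rational point:
$$W:\ V^2=(U+c_1^2)(U+c_2^2)(U+c_3^2),\qquad R=(0,c_1c_2c_3)\in W(k).$$

\begin{lemma}
\label{lem:isogeny}
Under the condition \eqref{eq:smooth}, $B$ is an elliptic curve which is
$k$-isogenous to $W$.
\end{lemma}

\begin{proof}
The curve $B$ is a geometrically irreducible $(\Z/2\Z)^2$-cover of the
$T$-line with the four branch points \eqref{eq:branch}. Hence it is of
genus $1$. Since both polynomials in \eqref{eq:B} are monic, the four
points over $T=\infty$ are $k$-rational. We take one of them as the
origin.

Put $Z=z_1z_2$ and
$$p_1=c_1^2+c_2^2+c_3^2,\qquad
p_2=c_1^2c_2^2+c_2^2c_3^2+c_3^2c_1^2,\qquad c=c_1c_2c_3 .$$
Expanding the monic quartic with the roots \eqref{eq:branch}, we have
$$Z^2=(T^2-p_1)^2-8cT-4p_2 .$$
For the non-constant function $U=(T^2-p_1-Z)/2$ on $B$, this equality
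becomes
$$UT^2-2cT=U^2+p_1U+p_2 .$$
Thus $V=UT-c$ satisfies $V^2=U^3+p_1U^2+p_2U+c^2$, which is the equation
of $W$. We obtain a non-constant morphism $B\to W$ over $k$, and it is an
isogeny up to translation.
\end{proof}

\begin{proposition}
\label{prop:reduction}
If \eqref{eq:smooth} holds and $R$ has infinite order, then $E$ has
infinitely many twists of rank at least $3$.
\end{proposition}

\begin{proof}
The set $B(k)$ is infinite by Lemma \ref{lem:isogeny}. Regard
$x=x_0+\gamma T$ as a function on $B$, and put $D=f(x)$. Since $B$ is
unramified over $T=\infty$, the function $D$ has poles of order $3$
there. By Lemma \ref{lem:normal}, we have $q_i(x)=(\gamma z_i)^2$ for
$i=1,2$. Hence Proposition \ref{prop:identity} shows that
$$(x,1),\qquad \big(\xi_1(x),\gamma z_1h_1(x)\big),\qquad
\big(\xi_2(x),\gamma z_2h_2(x)\big)$$
are points of $E_D(k(B))$. As $\xi_1$ and $\xi_2$ are not constant, the
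associated forms are non-zero elements of
$$k(x)\,dx,\qquad k(x)\frac{dx}{z_1},\qquad k(x)\frac{dx}{z_2},$$
respectively. They belong to distinct characters of the covering group
$(\Z/2\Z)^2$, and so they are linearly independent over $k$. Now apply
Proposition \ref{prop:criterion}.
\end{proof}

\begin{proposition}
\label{prop:nontorsion}
Suppose that $(e_1,e_2,e_3)=(-m,n,m-n)$ for coprime positive integers
$m,n$ with $n<m<2n$. Then \eqref{eq:smooth} holds and $R$ has infinite
order.
\end{proposition}

\begin{proof}
We have
$$|c_1|=3mn,\qquad c_2=2(m^2+n^2),\qquad c_3=2(m^2-n^2)>0 .$$
Since $c_2\ge4mn$ and $|c_1|-c_3=(2m+n)(2n-m)>0$, we obtain
$0<c_3<|c_1|<c_2$. This gives \eqref{eq:smooth}.

Let $R_0=(-c_1^2,0)$, which is a point of order $2$ of $W$. The line
through $R$ and $R_0$ has slope $c_2c_3/c_1$. Hence the $U$-coordinate of
$R+R_0$ is
$$\Big(\frac{c_2c_3}{c_1}\Big)^2-c_2^2-c_3^2 .$$
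If $R$ has finite order, then this number is an integer by
Fact \ref{fact:NL}, and so $3mn$ divides $c_2c_3=4(m^4-n^4)$. Since $mn$
is prime to $m^4-n^4$, it follows that $mn$ divides $4$. On the other
hand, $n<m<2n$ forces $n\ge2$ and $m\ge3$. This is a contradiction.
\end{proof}

\section{Twists of curves with rational $2$-torsion}
\label{sec:main}

\begin{theorem}
\label{th:Q}
Let $E$ be any elliptic curve over $\Q$ whose points of order $2$ are all
rational. Then $\rank E_d(\Q)\ge3$ for infinitely many squarefree
integers $d$.
\end{theorem}

\begin{proof}
Write $E$ as in \eqref{eq:roots}. If $e_1e_2e_3=0$, the assertion follows
from Fact \ref{fact:1728}. Suppose that $e_1e_2e_3\ne0$. By
Remark \ref{rem:invariance}, we may assume that the roots are integers
without a common factor, and that two of them are positive. Since their
sum is zero, they are pairwise coprime. Number them so that
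$e_2>e_3>0$, and put $n=e_2$ and $m=-e_1=e_2+e_3$. Then $n<m<2n$, and the
theorem follows from Propositions \ref{prop:reduction} and
\ref{prop:nontorsion}.
\end{proof}

\begin{cor}
Every elliptic curve over $\Q$ with a Galois stable cyclic subgroup of
order $4$ has infinitely many twists of rank at least $3$.
\end{cor}

\begin{proof}
Let $C\subset E$ be such a subgroup. The isogenous curve $E/2C$ has the
two distinct Galois stable subgroups $C/2C$ and $E[2]/2C$ of order $2$.
Hence Theorem \ref{th:Q} applies to it.
\end{proof}

\begin{theorem}
\label{th:k}
For every number field $k$, there is a finite set $\Sigma_k\subset k$
with the following property. If $E$ is an elliptic curve over $k$ with
$E[2]\subset E(k)$ and $j(E)\notin\Sigma_k$, then $E$ has infinitely many
twists of rank at least $3$.
\end{theorem}

\begin{proof}
By Fact \ref{fact:1728} and Remark \ref{rem:invariance}, we may assume
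that $e_1e_2e_3\ne0$ and
$$(e_1,e_2,e_3)=(t,1,-1-t),\qquad t\in k .$$
Regard $t$ as a variable, and $W$ as an elliptic curve over $k(t)$. Its
$j$-invariant is not constant, because its Legendre parameter
$$\frac{c_2^2-c_3^2}{c_2^2-c_1^2}=\frac{16t^2}{4t^4-t^2+4}$$
is not constant. The specialization of $(W,R)$ at $t=-3/2$ is isomorphic
to the pair in Proposition \ref{prop:nontorsion} with $(m,n)=(3,2)$.
Hence $R$ has infinite order in $W(k(t))$. By Fact \ref{fact:silverman},
the hypotheses of Proposition \ref{prop:reduction} hold for all but
finitely many $t\in k$. Since $j(E)$ is determined by $t$, the theorem
follows.
\end{proof}

\begin{remark}
\label{rem:limits}
Neither construction gives rank $3$ for a general elliptic curve over
$\Q$. The three points of Section \ref{sec:genus11} are defined over
$\Q(\Gamma)$ whenever $a,b\in\Q^\times$, but $\Gamma$ has no real point
at which to specialize them. The three points of Section \ref{sec:B} are
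defined over the ground field only because two of the roots of $f$, and
hence all three, belong to it.
\end{remark}

\end{document}
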